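\documentclass[a4paper,11pt,parskip]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\liea}{\mathfrak{a}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\liek}{\mathfrak{k}}
\newcommand{\liem}{\mathfrak{m}}
\newcommand{\liet}{\mathfrak{t}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Theorem}[Prop]{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Prop]{Remark}

\begin{document}

\title{A short route from the Satake diagram\\ to the metric and the curvature\\ of a Riemannian symmetric space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

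\textbf{Abstract.}
S.~Klein has shown that the metric and the curvature tensor of a Riemannian symmetric space of compact type can be computed explicitly from its Satake diagram. We give a short proof of this result. One identity for inner products of root vectors yields the root system and the Lie bracket, including all signs, and the signs of the involution on the simple root vectors are then found by counting black roots. No existence theorem for Chevalley bases and no classification is used. As an example, we revisit the Lie triple systems of $\SU(3)/\SO(3)$.

\textbf{MS classification numbers:} 53C35 (Primary); 17B20, 17B22, 17-08

\section{Introduction}

Let $M=G/K$ be a Riemannian symmetric space of compact type, $\lieg$ the Lie algebra of its transvection group, and $\lieg=\liek\oplus\liem$ the splitting into the $(\pm1)$-eigenspaces of the associated involution $\sigma$. We identify $\liem$ with the tangent space at the origin. The metric is then the restriction to $\liem$ of an inner product $\g{\cdot}{\cdot}$ on $\lieg$ which is invariant under $\ad(\lieg)$ and $\sigma$, and the curvature tensor is $R(u,v)w=-[[u,v],w]$; see \cite{Helgason}, Chapters IV and VIII. These two tensors determine $M$ locally. To calculate with them, for instance when looking for totally geodesic submanifolds, one needs a basis in which the bracket and $\sigma$ are both known exactly.

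\textsc{Klein} \cite{Klein} obtained such a description from the Satake diagram. The difficulty lies in the signs. He generates the roots by means of root strings, takes a Chevalley basis from the general existence theorem, adapts it to the compact form, and finds its structure constants from relations among triples and quadruples of roots. For $\sigma$ he inspects the list of irreducible Satake diagrams and treats the types \textsf{AIII}, \textsf{DIII} and \textsf{EIII} separately.

Other approaches to both halves of the problem are known. \textsc{Lusztig} found a basis of the adjoint representation on which the Chevalley generators act with non-negative coefficients; see \cite{Lusztig} for a proof by quantum groups and for the history. \textsc{Geck} gave elementary treatments (\cite{Geck17}, and \cite{GeckCourse}, \S2.7). In \cite{Geck17} the commutation relations are verified by a case analysis of root strings, and the basis is normalized by alternating signs on the Dynkin diagram. Closed formulas for its structure constants are derived in \cite{GeckLang} and \cite{Geck26}, first in the simply laced case and then by folding. Concerning the involution, \textsc{Kammeyer} (\cite{Kammeyer}, Section~3) adapts a given Chevalley basis to $\sigma$ without the classification; the critical sign appears there as a product of quotients of structure constants. \textsc{Kolb} (\cite{Kolb}, Section~2), building on the structure theory of Kac--Moody algebras, expresses $\sigma$ through a lift of the longest element of the Weyl group of the black roots, and obtains the sign from a formula for the square of that lift. Some of these works also construct $\lieg$ or $\sigma$ from abstract data. Here, as in \cite{Klein}, the space $M$ is given.

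We prove Klein's result, stated as Theorem~\ref{T:main}, without using any of the results just described. The tool is Equation~\eqref{eq:key}, the familiar rule for computing the contravariant form (compare \cite{Shapovalov}). Its diagonal case gives the roots (Section~\ref{Se:root}). Its off-diagonal case shows that all ways of reaching a root space from the level below give vectors pointing in the same direction. This proves Lusztig's positivity in a few lines and determines the bracket (Section~\ref{Se:c}). Positivity in turn reduces the critical sign of $\sigma$ to counting the factors in a product (Section~\ref{Se:sigma}). Section~\ref{Se:geom} collects the formulas, and Section~\ref{Se:ex} treats Klein's example.

The contribution of this note is the proof. Up to normalization the basis is that of Lusztig and Geck, and the sign in Proposition~\ref{P:s}(c) corresponds to the one in \cite{Kolb}. The overall plan, the adjustment of phases in Proposition~\ref{P:s}(d), the recursion (S3) and the vectors $V_\alpha(z)$ follow \cite{Klein}.

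\section{Recovering the root system}
\label{Se:root}

Extend $\g{\cdot}{\cdot}$ to a Hermitian inner product on $\lieg^\C$, linear in the first argument, and put $x^*:=-\overline{x}$, where the bar is conjugation with respect to $\lieg$. Then $[x,y]^*=-[x^*,y^*]$. As $\ad(\lieg)$ consists of skew-adjoint maps, \emph{the adjoint of $\ad(x)$ is $\ad(x^*)$}.

Let $\liet$ be a maximal abelian subalgebra of $\lieg$. We regard the roots as vectors in the Euclidean space $\lieh:=i\liet$, so that $[H,X]=\g{\alpha}{H}X$ for $H\in\lieh$ and $X\in\lieg^\C_\alpha$. Let $\Delta$ be the set of roots, $\Delta_+$ a positive system and $\alpha_1,\dots,\alpha_n$ its simple roots. We use the following textbook facts (\cite{Humphreys}, \S\S8.4, 10.1, 11.4, 14.2).
\begin{itemize}
\item We have $\lieg^\C=\liet^\C\oplus\bigoplus_{\alpha\in\Delta}\lieg^\C_\alpha$ with $\dim\lieg^\C_\alpha=1$. The sum is orthogonal, because $\ad(H)$ is self-adjoint for $H\in\lieh$.
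\item The simple roots form a basis of $\lieh$. The coefficients of a root $\alpha$ are integers of one sign; their sum is the \emph{level} $\ell(\alpha)$. We have $\g{\alpha_j}{\alpha_k}\le0$ for $j\ne k$, and the Dynkin diagram has no cycles.
\item The simple root spaces generate the positive ones:
\begin{equation}\label{eq:gen}
\lieg^\C_\gamma=\sum\nolimits_j\,[\lieg^\C_{\alpha_j},\lieg^\C_{\gamma-\alpha_j}]\qquad\text{for }\gamma\in\Delta_+,\ \ell(\gamma)\ge2 .
\end{equation}
\end{itemize}
If two nodes are joined by $m$ lines, then $\g{\alpha_j}{\alpha_k}=-\frac12\sqrt m\,\|\alpha_j\|\|\alpha_k\|$, and for $m\geq 1$ the squared length of the longer root is $m$ times that of the shorter. So the diagram gives the inner product of $\lieh$ once one root length in each component is specified. These lengths express the scale of the metric on the irreducible factors of $M$, and we regard them as part of the input.

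For a unit vector $X\in\lieg^\C_\alpha$ we have $X^*\in\lieg^\C_{-\alpha}$ and $\g{[X,X^*]}{H}=\g{X^*}{[X^*,H]}=\g{\alpha}{H}$ for all $H\in\lieh$. Hence
\begin{equation}\label{eq:XX}
[X,X^*]=\alpha .
\end{equation}
Choose unit vectors $e_j\in\lieg^\C_{\alpha_j}$, and consider the mutually adjoint maps $E_j:=\ad(e_j)$ and $F_j:=\ad(e_j^*)$. A difference of simple roots is not a root, so $[E_j,F_k]=\delta_{jk}\ad(\alpha_j)$. For $x\in\lieg^\C_\alpha$ and $y\in\lieg^\C$ this says
\begin{equation}\label{eq:key}
\boxed{\;\g{E_jx}{E_ky}=\g{F_kx}{F_jy}-\delta_{jk}\,\g{\alpha_j}{\alpha}\,\g{x}{y}\;.}
\end{equation}

For $\alpha\in\Delta_+$ put $a_j(\alpha):=\|E_jX\|$, where $X$ is any unit vector in $\lieg^\C_\alpha$. Put also $a_j(0):=\|\alpha_j\|$, and $a_j(\lambda):=0$ for $\lambda\notin\Delta_+\cup\{0\}$. The following algorithm finds these numbers together with the sets $\Delta_\ell$ of roots of level $\ell$.
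\begin{enumerate}
\item[\textbf{(R1)}] [Simple roots.] Put $\Delta_1:=\{\alpha_1,\dots,\alpha_n\}$.
\item[\textbf{(R2)}] [Next level.] For $\ell=1,2,\dots$, as long as $\Delta_\ell\neq\varnothing$, compute
$$a_j(\alpha)=\sqrt{a_j(\alpha-\alpha_j)^2-\g{\alpha_j}{\alpha}}\qquad(\alpha\in\Delta_\ell,\ 1\le j\le n),$$
and let $\Delta_{\ell+1}$ be the set of those $\alpha+\alpha_j$ for which this number is not zero.
\end{enumerate}

\begin{proof}[Proof of correctness]
Let $X\in\lieg^\C_\alpha$ be a unit vector. Then $\|F_jX\|=a_j(\alpha-\alpha_j)$. Indeed, for $\alpha=\alpha_j$ this follows from \eqref{eq:XX}; for $\alpha-\alpha_j\in\Delta_+$ it holds because a map between two lines has the same norm as its adjoint; and otherwise both sides vanish. So the formula in (R2) is \eqref{eq:key} with $j=k$ and $x=y=X$. The description of $\Delta_{\ell+1}$ follows from \eqref{eq:gen}.
\end{proof}

\section{Computing the Lie bracket}
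\label{Se:c}

Since the Dynkin diagram has no cycles, we can fix signs $\eps_1,\dots,\eps_n\in\{\pm1\}$ which are opposite at adjacent nodes. Then $\eps_j\eps_k\g{\alpha_j}{\alpha_k}\ge0$ for all $j,k$. Below, $X_\lambda$ means $0$ if $\lambda$ is not a root.

\begin{Prop}\label{P:pos}
There are unique unit vectors $X_\alpha\in\lieg^\C_\alpha$, $\alpha\in\Delta_+$, such that for all $j$
\begin{equation}\label{eq:E}
X_{\alpha_j}=\eps_je_j\qquad\text{and}\qquad E_jX_\alpha=a_j(\alpha)\,X_{\alpha+\alpha_j}\quad(\alpha\in\Delta_+).
\end{equation}
They satisfy
\begin{equation}\label{eq:F}
F_jX_\beta=a_j(\beta-\alpha_j)\,X_{\beta-\alpha_j}\qquad(\beta\in\Delta_+\setminus\{\alpha_j\}).
\end{equation}
\end{Prop}

\begin{proof}
The vectors of level $1$ are prescribed. Let $\ell\ge2$, and suppose that the vectors of level $<\ell$ have been found, so that \eqref{eq:E} holds for $\ell(\alpha)\le\ell-2$. Taking adjoints gives \eqref{eq:F} for $\ell(\beta)\le\ell-1$.

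Let $\gamma\in\Delta_\ell$. By \eqref{eq:gen}, the vectors $u_j:=E_jX_{\gamma-\alpha_j}$ span the line $\lieg^\C_\gamma$. If $j\ne k$ and $u_j,u_k\neq0$, then \eqref{eq:key} gives
$$\g{u_j}{u_k}=\g{F_kX_{\gamma-\alpha_j}}{F_jX_{\gamma-\alpha_k}} .$$
This number is $\geq 0$. For $\ell\ge3$, both vectors on the right are non-negative multiples of $X_{\gamma-\alpha_j-\alpha_k}$ by \eqref{eq:F}. For $\ell=2$ we have $\gamma=\alpha_j+\alpha_k$, and by \eqref{eq:XX} they are $-\eps_k\alpha_k$ and $-\eps_j\alpha_j$. Therefore the non-zero $u_j$ are positive multiples of one and the same unit vector, which we take as $X_\gamma$. As $\|u_j\|=a_j(\gamma-\alpha_j)$, this completes the induction.
\end{proof}

Put $X_{-\alpha}:=X_\alpha^*$ for $\alpha\in\Delta_+$. Together with an orthonormal basis of $\lieh$, the $X_\alpha$ form an orthonormal basis of $\lieg^\C$. The matrices $A_\alpha$ of the maps $\ad(X_\alpha)$ in this basis are obtained as follows.
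\begin{enumerate}
\item[\textbf{(C1)}] [Simple roots.] Put $A_{\alpha_j}:=\eps_jE_j$, where for $H\in\lieh$ and $\alpha\in\Delta_+$
\begin{align*}
E_jH&=-\eps_j\g{\alpha_j}{H}\,X_{\alpha_j}, & E_jX_{-\alpha_j}&=\eps_j\alpha_j,\\
E_jX_\alpha&=a_j(\alpha)\,X_{\alpha+\alpha_j}, & E_jX_{-\alpha}&=-a_j(\alpha-\alpha_j)\,X_{\alpha_j-\alpha}\quad(\alpha\ne\alpha_j).
\end{align*}
\item[\textbf{(C2)}] [Positive roots.] In order of increasing level, write each non-simple $\gamma\in\Delta_+$ as $\alpha+\alpha_j$ with $a_j(\alpha)>0$, and put $A_\gamma:=(E_jA_\alpha-A_\alpha E_j)/a_j(\alpha)$.
\item[\textbf{(C3)}] [Negative roots.] Put $A_{-\alpha}:=A_\alpha^T$ for $\alpha\in\Delta_+$.
\end{enumerate}

\begin{proof}[Proof of correctness]
The first line of (C1) follows from $e_j=\eps_jX_{\alpha_j}$ and \eqref{eq:XX}. The second follows from \eqref{eq:E}, \eqref{eq:F} and $E_j(X_\alpha^*)=-(F_jX_\alpha)^*$. Step (C2) results from applying the homomorphism $\ad$ to \eqref{eq:E}. The matrices obtained so far are real, so their adjoints are their transposes, which gives (C3).
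\end{proof}

For $\alpha,\beta\in\Delta$ with $\alpha+\beta\neq0$ we write $[X_\alpha,X_\beta]=c_{\alpha,\beta}X_{\alpha+\beta}$, where $c_{\alpha,\beta}:=0$ if $\alpha+\beta\notin\Delta$. These constants are entries of $A_\alpha$, hence known and real. Applying $*$ gives $c_{-\alpha,-\beta}=-c_{\alpha,\beta}$. In view of \eqref{eq:XX}, we have thus also constructed a Chevalley basis in the sense of \cite{Klein}, with $X_{-\alpha}=-\overline{X_\alpha}$.

\section{Recovering the involution}
\label{Se:sigma}

We recall what the Satake diagram records (\cite{Satake}, Lemma~1; \cite{Loos}, Section~VII.3.3). Let $\liet$ contain a maximal abelian subspace $\liea$ of $\liem$. Then $\liet$ is $\sigma$-invariant, and for a suitable choice of $\Delta_+$ each simple root is either \emph{black}, which means $\sigma\alpha_j=\alpha_j$, or \emph{white}, in which case
\begin{equation}\label{eq:satake}
-\sigma\alpha_k=\alpha_{\pi(k)}+\sum_{j\text{ black}}n_{kj}\,\alpha_j .
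\end{equation}
Here the $n_{kj}$ are non-negative integers and $\pi$ is an involution of the set of white nodes. The Satake diagram is the Dynkin diagram together with the colors and $\pi$. We use this choice of $\liet$ and $\Delta_+$ from now on, and put $d_k:=\sum_jn_{kj}$.

Since $\sigma$ is unitary and maps $\lieg^\C_\alpha$ to $\lieg^\C_{\sigma\alpha}$, we have
$$\sigma X_\alpha=s_\alpha X_{\sigma\alpha}\qquad\text{with }|s_\alpha|=1 .$$

\begin{Prop}\label{P:s}\leavevmode
\begin{enumerate}
\item[(a)] $s_{-\alpha}=\overline{s_\alpha}$ and $s_{-\sigma\alpha}=s_\alpha$ for all $\alpha\in\Delta$.
\item[(b)] If $\sigma\alpha=\alpha$, then $s_\alpha=1$.
\item[(c)] $s_{\alpha_k}=(-1)^{d_k}s_{\alpha_{\pi(k)}}$ for every white $k$.
\item[(d)] The $e_j$ can be chosen so that $s_{\alpha_k}=1$ for all white $k$ with $k\le\pi(k)$.
\end{enumerate}
\end{Prop}

\begin{proof}
\emph{For (a).} The first equation holds because $\sigma$ commutes with $*$. The second follows from it, since $\sigma^2=\mathrm{id}$ gives $s_{\sigma\alpha}=s_\alpha^{-1}=\overline{s_\alpha}$.

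\emph{For (b).} The root $\alpha$ is orthogonal to $i\liea$, so the vector $(1-s_\alpha)X_\alpha=X_\alpha-\sigma X_\alpha\in\liem^\C$ commutes with $\liea$. By maximality of $\liea$ it lies in $\liea^\C$, and so it is zero.

\emph{For (c).} Put $p:=\pi(k)$ and $\gamma:=-\sigma\alpha_k$. By \eqref{eq:gen}, the line $\lieg^\C_\gamma$ is spanned by an iterated bracket $[e_{j_1},[e_{j_2},\dots]]$. By \eqref{eq:satake}, one factor is $e_p$ and all others are black. If $e_p$ is not the innermost factor, write $[e_p,y]=-\ad(y)e_p$ and expand $\ad(y)$ as a polynomial in the black $E_j$. It follows that there is a product $P$ of $d_k$ black operators $E_j$ with $0\ne PX_{\alpha_p}\in\lieg^\C_\gamma$. By \eqref{eq:E},
$$PX_{\alpha_p}=b\,X_\gamma\qquad\text{with }b>0 .$$
Apply $\sigma$. It commutes with $P$ by (b), and $s_\gamma=s_{\alpha_k}$ by (a), so
$$s_{\alpha_p}\,PX_{\sigma\alpha_p}=b\,s_{\alpha_k}\,X_{-\alpha_k}.$$
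All roots through which $P$ leads from $\sigma\alpha_p$ to $-\alpha_k$ have coefficient $-1$ at $\alpha_k$, and are therefore negative. By the last formula in (C1), each of the $d_k$ factors of $P$ thus contributes a negative coefficient. Hence $s_{\alpha_k}/s_{\alpha_p}$ is a positive multiple of $(-1)^{d_k}$, and its modulus is $1$.

\emph{For (d).} Given a white $k\le\pi(k)$, choose $z\in\C$ with $z^2s_{\alpha_k}=1$, and replace $e_j$ by $ze_j$ for $j\in\{k,\pi(k)\}$. By \eqref{eq:E} and \eqref{eq:satake}, this multiplies $X_{\alpha_k}$ and $X_{-\sigma\alpha_k}$ by $z$. So it multiplies $X_{\sigma\alpha_k}$ by $\overline z$, and $s_{\alpha_k}$ by $z^2$. For white $m\notin\{k,\pi(k)\}$ the vectors $X_{\alpha_m}$ and $X_{\sigma\alpha_m}$ do not change, so the orbits of $\pi$ can be treated independently.
\end{proof}

We choose the $e_j$ as in (d); the output of algorithms (R) and (C) does not depend on this choice. Then $\sigma$ is computed as follows.
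\begin{enumerate}
\item[\textbf{(S1)}] [Action on $\lieh$.] Let $Q$ be the orthogonal projection onto the span of the black simple roots. Put $\sigma\alpha_j:=\alpha_j$ for black $j$, and $\sigma\alpha_k:=-\alpha_{\pi(k)}+Q(\alpha_k+\alpha_{\pi(k)})$ for white $k$. Read off the $d_k$.
\item[\textbf{(S2)}] [Simple roots.] Put $s_{\alpha_k}:=(-1)^{d_k}$ if $k$ is white and $k>\pi(k)$, and $s_{\alpha_k}:=1$ for all other $k$.
\item[\textbf{(S3)}] [Other roots.] For $\gamma=\alpha+\alpha_j$ as in (C2), put $s_\gamma:=s_{\alpha_j}\,s_\alpha\,c_{\sigma\alpha_j,\sigma\alpha}/c_{\alpha_j,\alpha}$. Finally put $s_{-\alpha}:=s_\alpha$ for $\alpha\in\Delta_+$.
\end{enumerate}

\begin{proof}[Proof of correctness]
By \eqref{eq:satake}, the vector $\sigma\alpha_k+\alpha_{\pi(k)}$ is fixed by $Q$. Moreover $Q\sigma=Q$, because $\sigma$ is an isometry fixing the black roots. This gives (S1). Step (S2) is Proposition~\ref{P:s}(b)--(d). The recursion in (S3) results from applying $\sigma$ to $[X_{\alpha_j},X_\alpha]=c_{\alpha_j,\alpha}X_\gamma$, where $c_{\alpha_j,\alpha}=\eps_ja_j(\alpha)\neq0$. It shows that $s_\alpha$ is real for $\alpha\in\Delta_+$, so $s_{-\alpha}=s_\alpha\in\{\pm1\}$ by Proposition~\ref{P:s}(a).
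\end{proof}

\section{Formulas for the metric and the curvature tensor}
\label{Se:geom}

For $\alpha\in\Delta$ and $z\in\C$ put $V_\alpha(z):=\frac1{\sqrt2}(zX_\alpha-\overline zX_{-\alpha})$.

\begin{Theorem}[Klein]\label{T:main}
Let $M$ be any Riemannian symmetric space of compact type. From its Satake diagram and the scale of the metric on each irreducible factor, algorithms (R), (C) and (S) compute the root system $\Delta$, the matrices $A_\alpha$, the map $\sigma|\lieh$ and the signs $s_\alpha$. These data describe the geometry of $M$ as follows.
\begin{enumerate}
\item[(a)] $\lieg$ consists of the vectors $u=iH_u+\sum_{\alpha\in\Delta}u_\alpha X_\alpha$ with $H_u\in\lieh$ and $u_{-\alpha}=-\overline{u_\alpha}$. Such a vector lies in $\liek$ (upper signs) or $\liem$ (lower signs) if and only if $\sigma H_u=\pm H_u$ and $u_{\sigma\alpha}=\pm s_\alpha u_\alpha$ for all $\alpha$.
\item[(b)] The inner product of $\lieg$, and hence the metric on $\liem$, is
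$$\g uv=\g{H_u}{H_v}+\sum_{\alpha\in\Delta}u_\alpha\overline{v_\alpha}.$$
\item[(c)] Put $A(u):=iD(H_u)+\sum_{\alpha\in\Delta}u_\alpha A_\alpha$, where $D(H)$ is the diagonal matrix which vanishes on $\lieh$ and has the entry $\g\alpha H$ at $X_\alpha$. Then $[u,v]=A(u)v$ on $\lieg$, and
$$R(u,v)w=\bigl(A(v)A(u)-A(u)A(v)\bigr)\,w\qquad\text{for }u,v,w\in\liem .$$
\item[(d)] Choose one root $\alpha$ from each set $\{\pm\alpha,\pm\sigma\alpha\}$. The following vectors complete orthonormal bases of $\liet\cap\liek$ and $\liea$ to orthonormal bases of $\liek$ and $\liem$; here $z$ runs through $\{1,i\}$.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
&\liek&\liem\\ \hline
\sigma\alpha\ne\pm\alpha&\frac1{\sqrt2}\bigl(V_\alpha(z)+s_\alpha V_{\sigma\alpha}(z)\bigr)&\frac1{\sqrt2}\bigl(V_\alpha(z)-s_\alpha V_{\sigma\alpha}(z)\bigr)\\
\sigma\alpha=\alpha&V_\alpha(z)&\text{none}\\
\sigma\alpha=-\alpha,\ s_\alpha=1&V_\alpha(i)&V_\alpha(1)\\
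\sigma\alpha=-\alpha,\ s_\alpha=-1&V_\alpha(1)&V_\alpha(i)
\end{array}$$
\end{enumerate}
\end{Theorem}

\begin{proof}
The algorithms have been justified above. Part (a) spells out the equations $u^*=-u$ and $\sigma u=\pm u$. Part (b) holds because our basis is orthonormal, and (c) because $A(u)$ is the matrix of $\ad(u)$ and $R(u,v)=-[\ad(u),\ad(v)]$ on $\liem$. For (d), each $V_\alpha:\C\to\lieg$ is an $\R$-linear isometric embedding, and $\lieg$ is the orthogonal sum of $\liet$ and the planes $V_\alpha(\C)$, $\alpha\in\Delta_+$. The table now follows from $\sigma V_\alpha(z)=s_\alpha V_{\sigma\alpha}(z)$, $V_{-\alpha}(z)=-V_\alpha(\overline z)$ and Proposition~\ref{P:s}(b).
\end{proof}

\begin{Remark}
Brackets of the vectors in (d) can also be written without matrices, as is done in \cite{Klein}, Section~5. Expanding the definition of $V_\alpha$ gives, for $H\in\lieh$ and $\beta\ne\pm\alpha$,
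\begin{gather*}
[iH,V_\alpha(z)]=V_\alpha(i\g\alpha Hz),\qquad [V_\alpha(z),V_\alpha(z')]=\operatorname{Im}(\overline zz')\,i\alpha,\\
[V_\alpha(z),V_\beta(z')]=\tfrac1{\sqrt2}\bigl(c_{\alpha,\beta}V_{\alpha+\beta}(zz')-c_{\alpha,-\beta}V_{\alpha-\beta}(z\overline{z'})\bigr),
\end{gather*}
where $V_\lambda:=0$ for $\lambda\notin\Delta$. All combinations of rows and columns of the table are then covered by the identity
$$[x+\delta\sigma x,\;y+\delta'\sigma y]=(\mathrm{id}+\delta\delta'\sigma)\bigl([x,y]+\delta[\sigma x,y]\bigr)\qquad(\delta,\delta'\in\{\pm1\}).$$
\end{Remark}

\begin{Remark}
Klein prescribes a decomposition $\gamma=\zeta+\eta$ into positive roots for each non-simple $\gamma\in\Delta_+$ and requires $c_{\zeta,\eta}>0$. To meet this convention, define recursively $t_{\alpha_j}:=1$, $t_\gamma:=t_\zeta t_\eta\sign(c_{\zeta,\eta})$ and $t_{-\alpha}:=t_\alpha$, and replace $X_\alpha$ by $t_\alpha X_\alpha$. The constants become $t_\alpha t_\beta t_{\alpha+\beta}\,c_{\alpha,\beta}$ and $t_\alpha t_{\sigma\alpha}\,s_\alpha$.
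\end{Remark}

\section{An example: Lie triple systems in $\SU(3)/\SO(3)$}
\label{Se:ex}

Here the diagram consists of two adjacent white nodes, and $\pi=\mathrm{id}$. Take $\|\alpha_j\|^2=2$ and $(\eps_1,\eps_2)=(1,-1)$. Algorithm (R) gives $a_1(\alpha_2)=a_2(\alpha_1)=1$ and one further positive root $\alpha_3=\alpha_1+\alpha_2$. Algorithm (S) gives $\sigma|\lieh=-\mathrm{id}$, $s_{\alpha_1}=s_{\alpha_2}=1$ and $s_{\alpha_3}=-1$. So $\liem$ is spanned by $\liea$, $V_{\alpha_1}(1)$, $V_{\alpha_2}(1)$ and $V_{\alpha_3}(i)$.

In terms of matrix units $U_{jk}$, these data are realized by $X_{\alpha_1}=iU_{12}$, $X_{\alpha_2}=iU_{23}$, $X_{\alpha_3}=-U_{13}$ and $\sigma x=-x^T$. After dropping a factor $i$, the space $\liem$ becomes the space of real symmetric traceless matrices, $\liea$ its diagonal part, and the three vectors above become multiples of $S_{12},S_{23},S_{13}$, where $S_{jk}:=U_{jk}+U_{kj}$. In this model Klein's classification (\cite{Klein}, Proposition~6.1) also has a short proof. Put $H:=\mathrm{diag}(1,0,-1)$.

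\begin{Prop}
Up to conjugation by $\SO(3)$, the Lie triple systems $\{0\}\ne\liem'\subsetneq\liem$ are the lines in $\liea$ (type (G)) and the four pairwise non-conjugate spaces
$$\text{(T) }\liea,\qquad\text{(S) }\R H\oplus\R S_{13},\qquad\text{(M) }\R H\oplus\R(S_{12}+S_{23}),\qquad\text{(P) }\liea\oplus\R S_{13}.$$
The maximal ones are those of types (M) and (P).
\end{Prop}

\begin{proof}
Each listed space is the symmetric part of a Lie algebra closed under transposition, and hence a Lie triple system. For (M), take the span of $H$, $N:=U_{12}+U_{23}$ and $N^T$; the other cases are evident. Conversely, every line can be diagonalized, so let $\dim\liem'\ge2$.

If $\liem'$ contains two independent commuting matrices, we may assume $\liea\subset\liem'$. Being invariant under $\ad(Z)^2$ for all $Z\in\liea$, the space $\liem'$ is the sum of $\liea$ and some of the lines $\R S_{jk}$. Two of these lines would generate the third, as in $[[H,S_{12}],S_{23}]=S_{13}$. So the type is (T) or (P).

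Otherwise, let $u\in\liem'$ be a unit vector. If $v\in\liem'$ is orthogonal to $[[\liem',\liem'],u]$, then $0=\tr([[u,v],u]\,v)=\tr([u,v]^2)$, so $[u,v]=0$ and $v\in\R u$. Thus every tangent vector at $u$ to the unit sphere of $\liem'$ has the form $[x,u]$. The determinant is invariant under conjugation, so it is constant on this connected sphere. Being odd, it vanishes on $\liem'$. We may therefore assume $H\in\liem'$. Splitting $\liem'$ into eigenspaces of $\ad(H)^2$ gives $\liem'=\R H\oplus\liem'_1\oplus\liem'_4$ with $\liem'_1\subset\R S_{12}\oplus\R S_{23}$ and $\liem'_4\subset\R S_{13}$. Now
$$\det(tH+aS_{12}+bS_{23}+cS_{13})=t\,(a^2-b^2)+2abc .$$
Hence either $\liem'_1=\{0\}$, which gives (S), or $\liem'_1=\R(S_{12}\pm S_{23})$ and $\liem'_4=\{0\}$. Conjugation by $\mathrm{diag}(-1,-1,1)$ exchanges the two signs, so the latter case gives (M).

Finally, (T) is abelian while (S) and (M) are not. The matrices in (P) have a common eigenvector, and those in (M) have none. Since (G), (T) and (S) lie in (P), the claims on conjugacy and maximality follow by comparing dimensions.
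\end{proof}

For the global isometry types of the corresponding totally geodesic submanifolds we refer to \cite{Klein}, Section~6.

\end{document}
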